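\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[Van Hamme type congruences]{Van Hamme type congruences for shifted and multiple truncated $q$-hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Write $(x)_k=x(x+1)\cdots(x+k-1)$ for the rising factorial, with $(x)_0=1$.
Van Hamme \cite{VH} proposed thirteen $p$-adic analogues of Ramanujan type series. Those labelled (B.2), (E.2) and (F.2) are the cases $d=2,3,4$ of
\begin{equation}\label{vh}
\sum_{k=0}^{(p-1)/d}(-1)^k(2dk+1)\frac{(1/d)_k^3}{k!^3}\equiv(-1)^{(p-1)/d}\,p\pmod{p^3},
\end{equation}
where $p\equiv1\pmod d$ is a prime. The first was proved by Mortenson \cite{Mo}, and again by Zudilin \cite{Zu} with the WZ method. The other two were proved by Swisher \cite{Sw}.

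For the $q$-analogues, put
$$
[n]=\frac{1-q^n}{1-q},\qquad (x;q)_k=\prod_{i=0}^{k-1}(1-xq^i),\qquad
(x_1,\ldots,x_m;q)_k=\prod_{j=1}^m(x_j;q)_k,
$$
and let $\Phi_n(q)$ be the $n$-th cyclotomic polynomial. Two rational functions of $q$, and possibly of another indeterminate $c$, are congruent modulo a polynomial in $q$ if that polynomial divides the numerator of their difference in lowest terms.

Guo \cite{G18,G19} found $q$-analogues of the three congruences \eqref{vh}. Later, in \cite{G22}, he inserted a shift parameter $s$ into a $q$-analogue of Van Hamme's (A.2). When $n$ is composite, it is a separate question whether such a shifted congruence holds modulo the whole of $[n]$, and not only modulo powers of $\Phi_n(q)$. For (A.2) this was settled by Liu and Tao \cite{LT}.

Recently, Karmakar and Jana \cite{KJ} obtained shifted companions of (E.2) and (F.2). Let $d\in\{3,4\}$, let $n>1$ be odd and prime to $d$, and let $M$ be the least positive integer with $dM\equiv1\pmod n$. Using the creative microscoping of Guo and Zudilin \cite{GZ}, they proved that, for $0\leq s\leq M$ and modulo $\Phi_n(q)^3$,
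\begin{align}
&\sum_{k=s}^{M}(-1)^k[2dk-1]
\frac{(q^{-1};q^d)_k^2(q^{-1};q^d)_{k+s}(-q^{-1};q^d)_{k-s}}
{(q^d;q^d)_k^2(q^d;q^d)_{k-s}(-q^d;q^d)_{k+s}}\,q^{(d+2)k}\nonumber\\[5pt]
&\quad\equiv(-1)^Mq^{(d+1)s+M}[dM+ds-1]\nonumber\\
&\qquad\times\frac{(q^{-1};q^d)_s^2(q^{-1};q^d)_{M+s}(-q^{-2};q^d)_{M-s}}
{(q^d;q^d)_s^2(q^{-1};q^d)_{M-s}(-q^d;q^d)_{M+s}}.\label{kj}
\end{align}
Their Conjectures 1 and 2 assert that, for $d=3$ and $d=4$ respectively, \eqref{kj} is true modulo $[n]\Phi_n(q)^2$.

We prove both conjectures and then extend them to multiple series. Our first result allows arbitrary $d$ and contains two further parameters.

\begin{theorem}\label{t1}
Let $n\geq2$ and $d\geq1$ be coprime, and let $r\in\Z$. Let $M\in\{0,1,\ldots,n-1\}$ be such that $n$ divides $N=dM+r$. Then, for $0\leq s\leq M$,
\begin{align}
&\sum_{k=s}^{M}[2dk+r]
\frac{(q^r;q^d)_k^2(q^r;q^d)_{k+s}(c;q^d)_{k-s}}
{(q^d;q^d)_k^2(q^d;q^d)_{k-s}(q^{d+r}/c;q^d)_{k+s}}\bigg(\frac{q^{d-r}}{c}\bigg)^k\nonumber\\[5pt]
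&\quad\equiv(-1)^sq^{dsM-d\binom s2}[N]\,
\frac{(q^r;q^d)_s^2(cq^r;q^d)_{M-s}}{c^M(q^{d+r}/c;q^d)_{M+s}}\pmod{[n]\Phi_n(q)^2}.\label{main}
\end{align}
If $n$ is odd, this remains true for $c=-q^j$ with any $j\in\Z$.
\end{theorem}

\begin{corollary}\label{c1}
The congruence \eqref{kj} holds modulo $[n]\Phi_n(q)^2$, for every odd $n>1$ and every $d\geq1$ prime to $n$.
\end{corollary}

In fact the shifted sum is determined by the unshifted one modulo $[n]^3$, a larger modulus than $[n]\Phi_n(q)^2$ when $n$ is composite. This persists for three independent shifts and for $\ell$-fold sums of Selberg type. Set
\begin{align*}
t(k)&=[2dk+r]\frac{(q^r;q^d)_k^3(c;q^d)_k}{(q^d;q^d)_k^3(q^{d+r}/c;q^d)_k}\bigg(\frac{q^{d-r}}{c}\bigg)^k,\\[5pt]
\Delta_\beta(k,m)&=(q^{d(k+m)+r},\,q^{-d(k+m)-r},\,q^{d(k-m)},\,q^{d(m-k)};q^d)_\beta.
\end{align*}

\begin{theorem}\label{t2}
Let $n\geq2$ and $d\geq1$ be coprime, let $r\in\Z$, and let $M\geq0$ be any integer such that $n$ divides $N=dM+r$. Then $S=\sum_{k=0}^Mt(k)\equiv0\pmod{[n]}$. Moreover, for all integers $\ell,\beta\geq1$ and $s_1,s_2,s_3\geq0$, we have, modulo $[n]^{\ell+2}$,
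\begin{align}
&\sum_{k_1,\ldots,k_\ell=0}^{M}\ \prod_{1\leq i<j\leq\ell}\Delta_\beta(k_i,k_j)
\prod_{i=1}^\ell\bigg(t(k_i)\prod_{u=1}^3(q^{-dk_i},q^{dk_i+r};q^d)_{s_u}\bigg)\nonumber\\[5pt]
&\quad\equiv\ell!\,S^\ell\prod_{j=0}^{\ell-1}
\frac{(q^{d\beta};q^d)_{j\beta}\prod_{1\leq u<v\leq3}(q^r;q^d)_{s_u+s_v+j\beta}\prod_{u=1}^3(c;q^d)_{s_u+j\beta}}
{(cq^r;q^d)_{s_1+s_2+s_3+(\ell+j-1)\beta}}.\label{multi}
\end{align}
If $M<n$, then \eqref{multi} holds modulo $[n]^\ell\Phi_n(q)^2$ with $S$ replaced by
\begin{equation}\label{C}
C=[N]\,\frac{(cq^r;q^d)_M}{c^M(q^{d+r}/c;q^d)_M}.
\end{equation}
If $n$ is odd, all these assertions remain true when $c$ is the negative of an integral power of $q$.
\end{theorem}

Letting $q\to1$ gives congruences modulo prime powers.

\begin{corollary}\label{c2}
In Theorem \ref{t1}, let $n=p^\nu$ with $p$ an odd prime. Put $\alpha=r/d$ and $w(k)=(-1)^k(2dk+r)(\alpha)_k^3/k!^3$. Then, for $0\leq s\leq M$,
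\begin{align}
&\sum_{k=s}^M(-1)^k(2dk+r)\frac{(\alpha)_k^2(\alpha)_{k+s}}{k!^2(k-s)!}\equiv(-1)^{M+s}N(\alpha)_s^2\nonumber\\[5pt]
&\quad\equiv(-1)^M(N+ds)\frac{(\alpha)_s^2(\alpha+M-s)_{2s}}{s!^2}\pmod{p^{\nu+2}},\label{p1}
\end{align}
and, for $\ell\geq1$,
\begin{align}
&\sum_{0\leq k_1<\cdots<k_\ell\leq M}\ \prod_{i<j}(k_i-k_j)^2(k_i+k_j+\alpha)^2\prod_{i=1}^\ell w(k_i)\nonumber\\[5pt]
&\quad\equiv\bigg(\sum_{k=0}^Mw(k)\bigg)^{\ell}\,\prod_{j=0}^{\ell-1}j!\,(\alpha)_j^3\pmod{p^{(\ell+2)\nu}}.\label{p2}
\end{align}
\end{corollary}

For $r=-1$ and $d=3,4$, the outer members of \eqref{p1} give the two prime power congruences predicted in \cite[Section 5]{KJ}. As another example, take $r=1$, $d=2$ and $\nu=1$. By \eqref{vh}, the left-hand side of \eqref{p2} is then congruent to
$$
(-1)^{\ell(p-1)/2}\,p^\ell\prod_{j=0}^{\ell-1}j!\,(1/2)_j^3\pmod{p^{\ell+2}},
$$
which is an $\ell$-dimensional form of (B.2). For $p=3$ and $\ell=2$ the two sides are $-45/32$ and $9/8$. Their difference is $-3^4/32$, so the exponent $\ell+2$ cannot be increased in general.

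Congruences like the case $s=0$ of Theorem \ref{t1} are well known; see \cite{G18,G19,GZ}. Our telescoping step is of the same kind as the WZ arguments in \cite{Zu,G18,G19}. Polynomial weights in sums like \eqref{vh} were treated by Hou, Mu and Zeilberger \cite{HMZ} and by Guo \cite{G20}, and Selberg type formulas modulo $p$ were found by Rim\'anyi and Varchenko \cite{RV}. The observation behind our results is that, modulo $[n]^3$, summation against $t(k)$ is a constant multiple of the Askey--Wilson functional \cite{AW}. Thus one polynomial identity suffices for Theorem \ref{t1}, and Theorem \ref{t2} then follows from Gustafson's integral \cite{Gu}.

\section{Proof of Theorem \ref{t1}}

Until further notice, $M\geq0$ is any integer such that $n\mid N=dM+r$. We abbreviate $a=q^r$ and $Q=q^d$, so that $aQ^M=q^N$.

For $e>1$ prime to $d$, let $v_e(F)$ be the exponent of $\Phi_e(q)$ in $F\in\Q(q,c)$, with $v_e(0)=\infty$. Since $[n]$ is the product of the $\Phi_e(q)$ with $e\mid n$ and $e>1$, our congruences are lower bounds for these exponents. For all $m\in\Z$ and $k\geq0$,
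\begin{equation}\label{val}
v_e\big((q^m;Q)_k\big)\geq\lfloor k/e\rfloor=v_e\big((Q;Q)_k\big),\qquad v_e(1-c^{\pm1}q^m)=0.
\end{equation}

Put
$$
y_k=Q^{-k}+aQ^k,\qquad f_s(y)=\prod_{i=0}^{s-1}(1-Q^iy+aQ^{2i}),\qquad
S_s=\sum_{k=0}^Mt(k)f_s(y_k).
$$
Then $f_s(y_k)=(Q^{-k},aQ^k;Q)_s$. In particular $S_0=S$, and $S_s=0$ for $s>M$.

We begin with a recurrence for $S_s$, in which $a$ may be regarded as an indeterminate. It rests on the identity
\begin{align}
&(1-ax^2)\Big\{(1-a\sigma)^2(1-c\sigma)-(1-ac\sigma)(1-\sigma/x)(1-a\sigma x)\Big\}\nonumber\\[5pt]
&\quad=\frac{\sigma}{x}(1-ax)^2(1-a\sigma x)(1-cx)-\frac{a\sigma}{x}(1-x)^2(\sigma-x)(c-ax),\label{poly}
\end{align}
which is checked by expanding both sides. Fix $s\geq0$, take $\sigma=Q^s$ and $x=Q^k$, and let
$$
u_k=\frac{t(k)}{1-ax^2},\qquad
G(k)=u_kf_s(y_k)\,\frac{a\sigma}{x}(1-x)^2(\sigma-x)(c-ax).
$$
From
\begin{gather*}
a(1-Qx)^3(c-aQx)\,u_{k+1}=Q(1-ax)^3(1-cx)\,u_k,\\[5pt]
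(\sigma-Qx)(1-ax)f_s(y_{k+1})=(1-Qx)(1-a\sigma x)f_s(y_k),
\end{gather*}
we obtain
$$
G(k+1)=u_kf_s(y_k)\,\frac{\sigma}{x}(1-ax)^2(1-a\sigma x)(1-cx).
$$
So the right-hand side of \eqref{poly}, multiplied by $u_kf_s(y_k)$, is $G(k+1)-G(k)$. As $G(0)=0$, summation over $0\leq k\leq M$ gives
\begin{equation}\label{rec}
(1-aQ^s)^2(1-cQ^s)S_s-(1-acQ^s)S_{s+1}=B\,Q^s(Q^{-M},aQ^{M+1};Q)_s,
\end{equation}
where
$$
B=\frac{(a;Q)_{M+1}^3(c;Q)_{M+1}}{(1-q)(ac)^M(Q;Q)_M^3(aQ/c;Q)_M}.
$$

For $a=q^r$ we have $(a;Q)_{M+1}=(1-q^N)(a;Q)_M$, so \eqref{val} shows that $B\equiv0\pmod{[n]^3}$. Hence \eqref{rec} and induction yield
\begin{equation}\label{moment}
S_s\equiv S\,\frac{(a;Q)_s^2(c;Q)_s}{(ac;Q)_s}\pmod{[n]^3}\qquad\text{for all }s\geq0.
\end{equation}

Next we turn to $S$ itself. With $a$ an indeterminate, multiply \eqref{rec} by $(ac;Q)_s/(a,a,c;Q)_{s+1}$ and sum over $0\leq s\leq M$. Since $S_{M+1}=0$, the left-hand side telescopes to $S$. After cancelling common factors we may put $a=q^r$, and we find
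\begin{equation}\label{exact}
S=[N]\,\frac{(a;Q)_M}{(ac)^M(Q,aQ/c;Q)_M}\sum_{s=0}^MQ^s(ac;Q)_s(cQ^{s+1};Q)_{M-s}\,H_s,
\end{equation}
where
$$
H_s=\frac{(aQ^{s+1};Q)_{M-s}^2\,(Q^{-M},Qq^N;Q)_s}{(Q;Q)_M^2}.
$$
Let $e>1$ divide $n$. In the product
$$
(aQ^{s+1};Q)_{M-s}=\prod_{i=0}^{M-s-1}(1-q^{N-di}),
$$
each factor with $e\mid i$ is divisible by $\Phi_e(q)$. Together with \eqref{val}, this shows that
\begin{equation}\label{H}
v_e(H_s)\geq2\bigg(\Big\lceil\frac{M-s}{e}\Big\rceil+\Big\lfloor\frac se\Big\rfloor-\Big\lfloor\frac Me\Big\rfloor\bigg)\geq0.
\end{equation}
The last inequality holds because $\lceil(M-s)/e\rceil+\lfloor s/e\rfloor$ is an integer greater than $M/e-1$. It now follows from \eqref{val} and \eqref{exact} that
\begin{equation}\label{zero}
S\equiv0\pmod{[n]}.
\end{equation}

For the rest of this section, suppose that $M<n$. For $0\leq s\leq M$, let
$$
E_s=\frac{(Qq^N,Qq^{-N};Q)_s}{(Q;Q)_s^2}
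=\prod_{i=1}^s\bigg(1-\frac{Q^i(1-q^N)^2}{q^N(1-Q^i)^2}\bigg).
$$
By \eqref{val}, we have $v_e(E_s)\geq0$ for every divisor $e>1$ of $n$. Since $s<n$, the product on the right shows that $E_s\equiv1\pmod{\Phi_n(q)^2}$. Consequently,
\begin{equation}\label{E}
[N]E_s\equiv[N]\pmod{[n]\Phi_n(q)^2}.
\end{equation}

If $s<M$, then \eqref{H} gives $v_n(H_s)\geq2$. Thus only the term $s=M$ of \eqref{exact} survives modulo $[n]\Phi_n(q)^2$. Because
\begin{align*}
(a;Q)_M&=(-q^N)^MQ^{-\binom{M+1}2}(Qq^{-N};Q)_M,\\
(Q^{-M};Q)_M&=(-1)^MQ^{-\binom{M+1}2}(Q;Q)_M,
\end{align*}
that term contributes exactly $CE_M$, with $C$ as in \eqref{C}. By \eqref{E},
\begin{equation}\label{SC}
S\equiv C\pmod{[n]\Phi_n(q)^2}.
\end{equation}
Combining this with \eqref{moment}, we get, for $0\leq s\leq M$,
\begin{equation}\label{Ss}
S_s\equiv[N]\,\frac{(a;Q)_s^2(c;Q)_s(acQ^s;Q)_{M-s}}{c^M(aQ/c;Q)_M}\pmod{[n]\Phi_n(q)^2}.
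\end{equation}

Now replace $c$ by $cQ^{-s}$, which changes none of the exponents $v_e$. We have $f_s(y_k)=0$ for $k<s$, while for $k\geq s$,
\begin{gather*}
f_s(y_k)=(-1)^sQ^{\binom s2-sk}\,\frac{(Q;Q)_k(a;Q)_{k+s}}{(Q;Q)_{k-s}(a;Q)_k},\\[5pt]
\frac{(cQ^{-s};Q)_k}{(aQ^{s+1}/c;Q)_k}=(cQ^{-s},aQ/c;Q)_s\,\frac{(c;Q)_{k-s}}{(aQ/c;Q)_{k+s}}.
\end{gather*}
So $S_s$ becomes the left-hand side of \eqref{main} multiplied by
$$
(-1)^sQ^{\binom s2}(cQ^{-s},aQ/c;Q)_s.
$$
This factor is prime to $[n]$, and dividing by it turns \eqref{Ss} into \eqref{main}.

It remains to specialize $c$. Let $F$ be the difference of the two sides of \eqref{main}. There is a product $D$ of factors $1-c^{\pm1}q^m$ such that $DF$ is a Laurent polynomial in $c$ over $\Q(q)$. By \eqref{val}, every coefficient $\gamma$ of this Laurent polynomial satisfies $v_e(\gamma)\geq v_e(DF)=v_e(F)$. For $c=-q^j$, the factors of $D$ take the form $1+q^m$, and these are prime to $\Phi_e(q)$ when $e$ is odd. Therefore
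\begin{equation}\label{spec}
v_e\big(F|_{c=-q^j}\big)\geq v_e(F)\qquad\text{for odd }e,
\end{equation}
and the last assertion of the theorem follows.
\qed

\section{Proof of Theorem \ref{t2}}

We shall use the following evaluation, due to Gustafson \cite{Gu}. Suppose that $Q,b,A_1,\ldots,A_4$ have absolute value less than $1$, and let
\begin{align*}
I_\ell(A_1,\ldots,A_4;b)&=\int_{|z_1|=\cdots=|z_\ell|=1}\ \prod_{i<j}
\frac{(z_i^{\pm1}z_j^{\pm1};Q)_\infty}{(bz_i^{\pm1}z_j^{\pm1};Q)_\infty}\\
&\qquad\times\prod_{j=1}^\ell\frac{(z_j^{\pm2};Q)_\infty}{\prod_{u=1}^4(A_uz_j^{\pm1};Q)_\infty}\,\frac{dz_j}{2\pi\sqrt{-1}\,z_j},
\end{align*}
where $\pm$ indicates a product over all choices of signs. Then
\begin{equation}\label{gus}
I_\ell=2^\ell\ell!\prod_{j=0}^{\ell-1}
\frac{(b,\,b^{\ell+j-1}A_1A_2A_3A_4;Q)_\infty}
{(Q,\,b^{j+1};Q)_\infty\prod_{1\leq u<v\leq4}(b^jA_uA_v;Q)_\infty}.
\end{equation}
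The case $\ell=1$ does not involve $b$ and is the Askey--Wilson integral \cite{AW}.

We keep the notation of Section 2. The congruences \eqref{moment} and \eqref{zero} were proved for every $M\geq0$ with $n\mid N$, and \eqref{zero} is the first assertion of the theorem.

Let $R$ be the ring of all $F\in\Q(q,c)$ such that $v_e(F)\geq0$ for every divisor $e>1$ of $n$. The polynomial $f_m$ has degree $m$, and its leading coefficient is a unit of $R$. So the products $f_{m_1}(Y_1)\cdots f_{m_\ell}(Y_\ell)$ form an $R$-basis of $R[Y_1,\ldots,Y_\ell]$. Define an $R$-linear map $\mathcal L\colon R[Y_1,\ldots,Y_\ell]\to R$ by
$$
\mathcal L\big(f_{m_1}(Y_1)\cdots f_{m_\ell}(Y_\ell)\big)=\mu_{m_1}\cdots\mu_{m_\ell},\qquad
\mu_m=\frac{(a;Q)_m^2(c;Q)_m}{(ac;Q)_m}.
$$
By \eqref{moment} and \eqref{zero}, we have $S_m-S\mu_m\in[n]^3R$ and $S\in[n]R$. It follows that
$$
S_{m_1}\cdots S_{m_\ell}\equiv S^\ell\mu_{m_1}\cdots\mu_{m_\ell}\pmod{[n]^{\ell+2}}.
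$$
By linearity, every $P\in R[Y_1,\ldots,Y_\ell]$ therefore satisfies
\begin{equation}\label{general}
\sum_{k_1,\ldots,k_\ell=0}^Mt(k_1)\cdots t(k_\ell)\,P(y_{k_1},\ldots,y_{k_\ell})\equiv S^\ell\mathcal L(P)\pmod{[n]^{\ell+2}}.
\end{equation}

Write $Y_i=\sqrt a\,(z_i+z_i^{-1})$. Then $f_m(Y_i)=(\sqrt a\,z_i^{\pm1};Q)_m$, and
$$
(z_i^{\pm1}z_j^{\pm1};Q)_\beta=\prod_{m=0}^{\beta-1}
\bigg((1-Q^{2m})^2-Q^m(1+Q^{2m})\frac{Y_iY_j}{a}+Q^{2m}\frac{Y_i^2+Y_j^2}{a}\bigg).
$$
Hence
$$
P=\prod_{i<j}(z_i^{\pm1}z_j^{\pm1};Q)_\beta\prod_{i=1}^\ell f_{s_1}(Y_i)f_{s_2}(Y_i)f_{s_3}(Y_i)
$$
belongs to $R[Y_1,\ldots,Y_\ell]$. The value $Y_i=y_{k_i}$ corresponds to $z_i=\sqrt a\,Q^{k_i}$, so for this $P$ the left-hand sides of \eqref{general} and \eqref{multi} coincide.

To finish, we show that
\begin{equation}\label{LP}
\mathcal L(P)=\ell!\prod_{j=0}^{\ell-1}
\frac{(Q^\beta;Q)_{j\beta}\prod_{1\leq u<v\leq3}(a;Q)_{s_u+s_v+j\beta}\prod_{u=1}^3(c;Q)_{s_u+j\beta}}
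{(ac;Q)_{s_1+s_2+s_3+(\ell+j-1)\beta}}.
\end{equation}
Both sides make sense as rational functions of independent variables $a,c,Q$, and their denominators are products of $a$, $Q$ and factors $1-acQ^m$. It is thus enough to prove \eqref{LP} for real $a,Q\in(0,1)$ and $0<c<\sqrt a$. Take
$$
A_1=A_2=A_3=\sqrt a,\qquad A_4=c/\sqrt a.
$$
For $u\leq3$, multiplying the integrand of $I_1$ by $f_m(Y_1)$ replaces $A_u$ by $A_uQ^m$. By \eqref{gus},
$$
\frac{I_1(A_1Q^m,A_2,A_3,A_4)}{I_1(A_1,A_2,A_3,A_4)}
=\frac{(A_1A_2,A_1A_3,A_1A_4;Q)_m}{(A_1A_2A_3A_4;Q)_m}=\mu_m.
$$
This identifies $\mathcal L$ with integration against the product of $\ell$ normalized Askey--Wilson weights. Consequently,
$$
\mathcal L(P)=\frac{I_\ell(A_1Q^{s_1},A_2Q^{s_2},A_3Q^{s_3},A_4;Q^\beta)}{I_1(A_1,A_2,A_3,A_4)^\ell},
$$
and \eqref{gus} gives \eqref{LP}. Together with \eqref{general}, this proves \eqref{multi}.

If $M<n$, then $S$ and $C$ both lie in $[n]R$, so \eqref{SC} implies
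$$
S^\ell-C^\ell=(S-C)\sum_{i=0}^{\ell-1}S^iC^{\ell-1-i}\equiv0\pmod{[n]^\ell\Phi_n(q)^2}.
$$
Finally, $c$ enters the denominators only through its powers and through factors $1-c^{\pm1}q^m$. So the argument for \eqref{spec} applies to all the congruences of the theorem.
\qed

\section{Proofs of Corollaries \ref{c1} and \ref{c2}}

Let $0\leq s\leq M<n$. Pairing the factors with indices $i$ and $-i$, and then using \eqref{E}, we get
\begin{align}
[N+ds]\,\frac{(aQ^{M-s};Q)_{2s}}{(Q;Q)_s^2}
&=\frac{\prod_{i=-s}^s(1-q^NQ^i)}{(1-q)(Q;Q)_s^2}
=(-1)^sq^{sN-d\binom{s+1}2}[N]E_s\nonumber\\[5pt]
&\equiv(-1)^sq^{sN-d\binom{s+1}2}[N]\pmod{[n]\Phi_n(q)^2}.\label{pair}
\end{align}
Now let $n$ be odd and $r=-1$. Then $N=dM-1$, and
$$
(d+1)s+sN-d\binom{s+1}2=dsM-d\binom s2.
$$
Moreover $(a;Q)_{M+s}/(a;Q)_{M-s}=(aQ^{M-s};Q)_{2s}$, and $(-Q;Q)_{M+s}$ is prime to $[n]$. By \eqref{pair}, the right-hand side of \eqref{kj} is congruent modulo $[n]\Phi_n(q)^2$ to
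$$
(-1)^{M+s}q^{M+dsM-d\binom s2}[N]\,\frac{(q^{-1};q^d)_s^2(-q^{-2};q^d)_{M-s}}{(-q^d;q^d)_{M+s}}.
$$
This is the right-hand side of \eqref{main} for $r=-1$ and $c=-q^{-1}$. The left-hand sides of \eqref{kj} and \eqref{main} then agree as well, which proves Corollary \ref{c1}.

For Corollary \ref{c2}, let $n=p^\nu$ and $c=-q^r$. We consider the following three congruences:
\begin{enumerate}
\item[(i)] \eqref{main}, multiplied by $4^s(1-Q)^{-2s}$;
\item[(ii)] \eqref{pair};
\item[(iii)] \eqref{multi} with $\beta=1$ and $s_1=s_2=s_3=0$, divided by $\ell!\,(1-Q)^{2\ell(\ell-1)}$.
\end{enumerate}
The moduli are unaffected, because $1-Q$ is prime to $[n]$. In (iii) the summand is symmetric and vanishes when two indices coincide, so the division by $\ell!$ just restricts the sum to $k_1<\cdots<k_\ell$.

As $q\to1$, we have $(q^m;Q)_k/(1-Q)^k\to(m/d)_k$ and $(-q^m;Q)_k\to2^k$. Hence the two sides of (i) tend to the first two members of \eqref{p1}, and those of (iii) tend to the two sides of \eqref{p2}. The limits of the two sides of (ii), multiplied by the $p$-adic integer $(-1)^M(\alpha)_s^2$, are the last two members of \eqref{p1}.

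In each case the difference $F$ of the two sides is regular at $q=1$. It is also a quotient of an element of $\Z[q]$ by a product of factors
$$
2,\quad q,\quad 1-Q,\quad 1-Q^k\ \ (1\leq k\leq M),\quad 1+q^m\ \ (m\geq1).
$$
Since $p\nmid2d$ and $M<p^\nu$, none of these factors is divisible by $\Phi_{p^j}(q)$ with $j>\nu$. Let $\Psi(q)$ be the modulus, namely $[n]\Phi_n(q)^2$ in (i) and (ii), and $[n]^{\ell+2}$ in (iii). By Gauss's lemma, $F=\Psi U/V$, where $U\in\Z[q]$ and $V$ is a product of factors $2$, $q$ and $\Phi_m(q)$, with $m>1$ not a power of $p$. Then $p\nmid V(1)$, so $F(1)$ is $p$-adically divisible by $\Psi(1)$. This number is $p^{\nu+2}$ in (i) and (ii), and $p^{(\ell+2)\nu}$ in (iii), as required.
\qed

\begin{thebibliography}{99}

\bibitem{AW} R. Askey and J. Wilson, \emph{Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer. Math. Soc. \textbf{54} (1985), no.~319.

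\bibitem{G18} V. J. W. Guo, \emph{A $q$-analogue of a Ramanujan-type supercongruence involving central binomial coefficients}, J. Math. Anal. Appl. \textbf{458} (2018), 590--600.

\bibitem{G19} V. J. W. Guo, \emph{$q$-Analogues of the (E.2) and (F.2) supercongruences of Van Hamme}, Ramanujan J. \textbf{49} (2019), 531--544.

\bibitem{G20} V. J. W. Guo, \emph{Proof of a generalization of the (B.2) supercongruence of Van Hamme through a $q$-microscope}, Adv. in Appl. Math. \textbf{116} (2020), 102016.

\bibitem{G22} V. J. W. Guo, \emph{A new extension of the (A.2) supercongruence of Van Hamme}, Results Math. \textbf{77} (2022), Art.~96.

\bibitem{GZ} V. J. W. Guo and W. Zudilin, \emph{A $q$-microscope for supercongruences}, Adv. Math. \textbf{346} (2019), 329--358.

\bibitem{Gu} R. A. Gustafson, \emph{A generalization of Selberg's beta integral}, Bull. Amer. Math. Soc. (N.S.) \textbf{22} (1990), 97--105.

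\bibitem{HMZ} Q.-H. Hou, Y.-P. Mu and D. Zeilberger, \emph{Polynomial reduction and supercongruences}, J. Symbolic Comput. \textbf{103} (2021), 127--140.

\bibitem{KJ} L. Karmakar and A. Jana, \emph{$q$-Analogues of some supercongruences related to Van Hamme's (E.2) and (F.2) supercongruences}, preprint, 2026, arXiv:2610.11786.

\bibitem{LT} J.-C. Liu and Q.-Y. Tao, \emph{Proofs of two $q$-congruence conjectures of Guo}, preprint, 2026, arXiv:2606.12037.

\bibitem{Mo} E. Mortenson, \emph{A $p$-adic supercongruence conjecture of van Hamme}, Proc. Amer. Math. Soc. \textbf{136} (2008), 4321--4328.

\bibitem{RV} R. Rim\'anyi and A. Varchenko, \emph{The $\mathbb F_p$-Selberg integral}, Arnold Math. J. \textbf{8} (2022), 39--60.

\bibitem{Sw} H. Swisher, \emph{On the supercongruence conjectures of van Hamme}, Res. Math. Sci. \textbf{2} (2015), Art.~18.

\bibitem{VH} L. Van Hamme, \emph{Some conjectures concerning partial sums of generalized hypergeometric series}, in: $p$-Adic Functional Analysis (Nijmegen, 1996), Lecture Notes in Pure and Appl. Math. \textbf{192}, Dekker, New York, 1997, pp.~223--236.

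\bibitem{Zu} W. Zudilin, \emph{Ramanujan-type supercongruences}, J. Number Theory \textbf{129} (2009), 1848--1857.

\end{thebibliography}

\end{document}
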